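\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pres}{\mathrm{pres}(\mathcal{J})}
\newcommand{\Vect}{\mathrm{Vect}_{\F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
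\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Truncated Persistence Modules Suffice to Categorify Extended Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \emph{Relative interlevel set cohomology (RISC)} categorifies the extended
  persistence diagram. By a theorem of Bauer and Fluhr, it takes values in an
  abelian Frobenius category $\pres$ whose Grothendieck group is a group of
  signed diagrams. Their proof rests on an equivalence with a derived category
  of sheaves and on a structure theorem of Bauer, Botnan, and Fluhr. We give a
  short, self-contained proof by linear algebra. In place of sheaves we use
  one-parameter persistence modules whose structure maps of length one vanish,
  and in place of the equivalence we use the fact that maps out of an interval
  module can be lifted. The structure theorem is proved along the way. As a
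  supplement, we also obtain a short proof of the equivalence with sheaves.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a field $\F$. A continuous function $f \colon X \to \R$ is
\emph{$\F$-tame} if $H^n(f^{-1}(I);\F)$ is finite-dimensional for all $n$ and
all open intervals $I$. Building on the Mayer--Vietoris pyramid of
\cite{CdSM09}, Bauer, Botnan, and Fluhr \cite{BBF21} attach to such a function
its \emph{relative interlevel set cohomology} $h(f)$, a contravariant functor on
an infinite strip. Bauer and Fluhr \cite{BF22} proved that this invariant
categorifies the extended persistence diagram of \cite{CEH09}. The purpose of
this note is to prove their theorem more simply.

We use coordinates in which the strip and its glide reflection are
\[
  \M = \{(x,y) \in \R^2 \mid x \le y \le x+1\}
  \qquad\text{and}\qquad
  T(x,y) = (y,x+1),
\]
with the product order $\preceq$. (A point $(p,q)$ of the strip $|p+q| \le \pi$
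of \cite{BF22} has the coordinates $x = -\frac{p}{2\pi}-\frac14$ and
$y = \frac{q}{2\pi}+\frac14$.) We write $u \ll v$ if both coordinates of $u$ are
strictly smaller than those of $v$. The map $T$ is an automorphism for both
relations, and it raises $x+y$ by $1$.

Let $\cC$ be the abelian category of functors $\M^{\circ} \to \Vect$ that vanish
on $\partial\M$. For $x \le y \le z \le x+1$, the $T$-orbits of $(x,y)$,
$(x,z)$, and $(y,z)$ form a chain
\begin{equation}
  \label{eq:chain}
  \dots \preceq (x,y) \preceq (x,z) \preceq (y,z) \preceq (y,x+1)
  \preceq (z,x+1) \preceq \cdots .
\end{equation}
A functor $F$ in $\cC$ is \emph{cohomological} if it turns all these chains into
exact sequences. We call $F$ \emph{moderate} if it has the following three
properties:
\begin{itemize}
\item it is pointwise finite-dimensional (pfd);
\item it is \emph{sequentially continuous}, that is,
  $F(u) \to \varprojlim_k F(u_k)$ is an isomorphism whenever $(u_k)$ increases
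  to $u$;
\item its support is bounded above, that is, $x+y$ is bounded above on it.
\end{itemize}
Let $\cJ \subset \cC$ be the full subcategory of moderate cohomological
functors. Cokernels of morphisms of $\cJ$ are called \emph{$\cJ$-presentable},
and they form the full subcategory $\pres \subset \cC$. The categorification
theorem has two parts, Theorems~\ref{thm:frobenius} and~\ref{thm:euler}. All
numbered statements of this introduction are due to \cite{BF22}.

\begin{thm}
  \label{thm:frobenius}
  The subcategory $\pres \subset \Vect^{\M^{\circ}}$ is closed under finite
  sums, kernels, and cokernels. This abelian category is Frobenius: it has
  enough projectives and enough injectives, and each of these two classes is
  equal to $\cJ$.
\end{thm}

For $v \in \Int\M$, let $S_v$ be the functor with value $\F$ at $v$ and $0$
elsewhere.

\begin{dfn}
  The \emph{Betti functions} and the \emph{Euler function} of a
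  $\cJ$-presentable functor $F$ are the functions on $\Int\M$ given by
  \[
    \beta^n(F)(v) = \dim \Ext^n_{\cC}(F,S_v)
    \qquad\text{and}\qquad
    \chi(F) = \sum_{n \ge 0} (-1)^n \beta^n(F).
  \]
  A function $m \colon \Int\M \to \Z$ is \emph{admissible} if its support is
  bounded above and $\sum_{u \preceq v \ll Tu} |m(v)| < \infty$ for each
  $u \in \Int\M$. We write $G(\B)$ for the group of admissible functions and
  $\B$ for the submonoid of non-negative ones.
\end{dfn}

For $v = (a,b) \in \M$, the \emph{block} $B_v$ is the functor in $\cC$ with
value $\F$ on the rectangle
\[
  \{u \mid u \preceq v \ll Tu\} = (b-1,a] \times (a,b],
\]
identity maps within this rectangle, and value $0$ elsewhere. It is zero for
$v \in \partial\M$. Betti functions count blocks in the following sense.

\begin{prp}
  \label{prp:minimal}
  Every $F$ in $\pres$ has a minimal projective resolution $P_\bullet$ with
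  terms in $\cJ$, and $B_v$ occurs in $P_n$ with multiplicity $\beta^n(F)(v)$.
\end{prp}

\begin{thm}
  \label{thm:euler}
  The Euler function of every $F$ in $\pres$ is well-defined and admissible, and
  $[F] \mapsto \chi(F)$ defines an isomorphism $K_0(\pres) \to G(\B)$.
\end{thm}

The topological meaning comes from two facts about RISC, which we quote as
\cite{BF22} does and which enter none of our proofs. If $f$ is $\F$-tame, then
$h(f)$ lies in $\cJ$ \cite[Section 2]{BBF21}, and the multiplicities of the
blocks in $h(f)$ are equivalent to the extended persistence diagram of $f$
\cite[Section 3.2.2]{BBF21}. These multiplicities are the values of
$\chi(h(f))$. So by Theorem~\ref{thm:euler} the diagram and the class
$[h(f)] \in K_0(\pres)$ carry the same information.

The central difficulty in both theorems is to extend a morphism $P \to Q$ of
$\cJ$ to an exact sequence
\begin{equation}
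  \label{eq:helix}
  \dots \to P \circ T \to Q \circ T \to R \to P \to Q \to
  R \circ T^{-1} \to P \circ T^{-1} \to \cdots
\end{equation}
with $R$ in $\cJ$. To do so, we consider persistence modules
$V \colon \R^{\circ} \to \Vect$ in which all maps $V_{s+1} \to V_s$ vanish, and
we set
\begin{equation}
  \label{eq:H}
  H(V)(x,y) = \frac{\ker(V_y \to V_x)}{\im(V_{x+1} \to V_y)} .
\end{equation}
The functor $H$ sends the interval module of $(a,b]$ to $B_{(a,b)}$ and commutes
with direct sums. Hence a morphism between sums of blocks lifts to persistence
modules, one generator at a time. Once the lift is made surjective, its kernel
provides $R$, and \eqref{eq:helix} is an ordinary long exact homology sequence.

Our proofs of the three statements above use only standard tools: the long exact
sequences of homology and of $\Ext$, the five lemma, and the exactness of
$\varprojlim$ on sequences of finite-dimensional vector spaces.

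\subsection{The Role of Derived Level Set Persistence}

Let $D^+_t(\R)$ be the full subcategory of the bounded below derived category of
$\F$-linear sheaves on $\R$ formed by the \emph{tame} complexes $G$, those with
$\dim H^n(U;G) < \infty$ for all $n$ and all open intervals $U$. In \cite{BF22}
the sequence \eqref{eq:helix} is transported from $D^+_t(\R)$ along a functor
$h_{\R}$, whose definition we recall in Section~\ref{sec:sheaves}.

\begin{thm}
  \label{thm:equiv}
  The functor $h_{\R}$ induces an equivalence $D^+_t(\R) \simeq \cJ$.
\end{thm}

This intermediate result takes up the larger part of \cite{BF22}. Its proof there
involves computing all morphisms between shifted interval sheaves, showing that
the functor reflects isomorphisms, and comparing infinite sums with derived
products. None of these steps has a counterpart in our proof of
Theorems~\ref{thm:frobenius} and~\ref{thm:euler}. Indeed, $H$ is neither
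faithful nor conservative, and we impose no finiteness condition on $V$. Since
Theorem~\ref{thm:equiv} is of independent interest, we add a short proof of it
at the end. We do not treat its generalization to other topologies in
\cite[Section 5]{BF22}.

\subsection{Related Work}

The closest work is \cite{BF22}, and we keep several of its arguments, which we
prove again in full. These are the five lemma argument of Lemma~\ref{lem:five}
\cite[Section 3.1]{BF22}, the Nakayama lemma and the resulting projective covers
\cite[Section 4]{BF22}, and the use of a periodic resolution, split into its
even and odd terms, to compute $K_0$ \cite[Section 7]{BF22}. The second formula
of Lemma~\ref{lem:yoneda} occurs for particular blocks in
\cite[Section 5.1]{BF22}. The passage from sequences like \eqref{eq:helix} to an
abelian Frobenius category goes back to Freyd \cite{Fre66}.

The decomposition of the functors in $\cJ$ into blocks is
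\cite[Theorem 3.5]{BBF21}, and it is used as an input in \cite{BF22}. Fluhr's
thesis \cite{Flu24} also contains a proof of a structure theorem for RISC,
inspired by \cite{CB15,HL81}. We include a short argument to keep this note
self-contained, and we claim no priority for it.

Formula \eqref{eq:H} is a continuously indexed form of the homology
$\ker d^k/\im d^{N-k}$ of an $N$-complex \cite{May42,Kap96}. Its two exactness
properties correspond to the two exact hexagons of
\cite[Lemmas 1 and 2]{DV98}. Igusa and Todorov \cite{IT15} construct a
triangulated category parametrized by a strip as the stable category of a
Frobenius category of representations of $\R$. Usher \cite{Ush25} gives another
algebraic model for functors on $\M$, by filtered cospans of chain complexes.
What we add is the use of \eqref{eq:H} to produce \eqref{eq:helix} directly. We
know of no earlier proof of the categorification theorem that avoids
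Theorem~\ref{thm:equiv}.

\subsection{Outline}

Section~\ref{sec:blocks} collects elementary facts about $\cC$. In
Section~\ref{sec:truncated} we construct \eqref{eq:helix} for sums of blocks, and
in Section~\ref{sec:covers} we show that every functor in $\cJ$ is such a sum.
Section~\ref{sec:frobenius} proves Theorem~\ref{thm:frobenius} and
Proposition~\ref{prp:minimal}, and Section~\ref{sec:K0} proves
Theorem~\ref{thm:euler}. The supplementary Section~\ref{sec:sheaves} proves
Theorem~\ref{thm:equiv}, and nothing else depends on it.

\section{Functors Vanishing on the Boundary}
\label{sec:blocks}

For $u \preceq v$ and $\xi \in F(v)$ we write $\xi|_u$ for the image of $\xi$ in
$F(u)$, and likewise for functors on $\R^{\circ}$. We abbreviate
$u+(\eps,\eps)$ to $u+\eps$, so that $T(u+\eps) = Tu+\eps$, and we put
$F(u+) = \varinjlim_{\eps \downarrow 0} F(u+\eps)$.

\begin{lem}
  \label{lem:vanish}
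  For $F$ in $\cC$ and $u \preceq v$, the map $F(v) \to F(u)$ is zero unless
  $v \ll Tu$.
\end{lem}

\begin{proof}
  Let $u = (x,y)$. If $v \not\ll (y,x+1)$, then one of the boundary points
  $(y,y)$ and $(x,x+1)$ lies between $u$ and $v$.
\end{proof}

\begin{lem}
  \label{lem:yoneda}
  Let $v \in \Int\M$ and $p = T^{-1}v$. There are isomorphisms
  \[
    \Nat(B_v,F) \cong F(v)
    \qquad\text{and}\qquad
    \Nat(F,B_v) \cong F(p+)^*,
  \]
  natural in $F \in \cC$. In particular, $B_v$ is projective and injective in
  $\cC$.
\end{lem}

\begin{proof}
  A transformation $B_v \to F$ is determined by the image $\xi$ of
  $1 \in B_v(v)$. Conversely, for any $\xi \in F(v)$ the maps
  $1 \mapsto \xi|_u$ are natural by Lemma~\ref{lem:vanish}.

  The support of $B_v$ is $\{u \mid p \ll u \preceq v\}$. For $u$ in this set,
  $B_v(u) \to B_v(p+) = \F$ is an isomorphism. So a transformation $F \to B_v$ is
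  determined by the linear form it induces on $F(p+)$. Conversely, a form
  $\lambda$ on $F(p+)$ gives compatible forms $\lambda_u$ on $F(u)$ for all
  $u \gg p$. They define a transformation $F \to B_v$, provided that
  $\lambda_u = 0$ whenever $u \not\preceq v$. For such $u$ and small $\eps$ we
  have $u \not\ll v+\eps = T(p+\eps)$, so $F(u) \to F(p+\eps)$ is zero by
  Lemma~\ref{lem:vanish}, as required.

  The last claim holds because $F(v)$ and $F(p+)^*$ are exact in $F$.
\end{proof}

\begin{lem}
  \label{lem:five}
  Let $F_1 \to F_2 \to F_3 \to F_4 \to F_5$ be exact in $\cC$. If $F_1$, $F_2$,
  $F_4$, and $F_5$ are moderate, then so is $F_3$. In particular,
  $\cJ$-presentable functors are moderate.
\end{lem}

\begin{proof}
  Clearly $F_3$ is pfd with support bounded above. Let $(u_k)$ increase to $u$.
  As all spaces are finite-dimensional, the limits $\varprojlim_k F_i(u_k)$ form
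  an exact sequence. By the five lemma, $F_3(u) \to \varprojlim_k F_3(u_k)$ is an
  isomorphism.
\end{proof}

Replacing $(x,y,z)$ with $(y,z,x+1)$ shifts the chain \eqref{eq:chain} by two
places. Thus a functor $F$ in $\cC$ is cohomological if and only if
\begin{equation}
  \label{eq:four}
  F(y,x+1) \to F(y,z) \to F(x,z) \to F(x,y)
\end{equation}
is exact for all $x \le y \le z \le x+1$. By Lemma~\ref{lem:vanish} this sequence
is always a complex.

\section{Homology of Truncated Persistence Modules}
\label{sec:truncated}

\begin{dfn}
  A \emph{truncated module} is a functor $V \colon \R^{\circ} \to \Vect$ such that
  $V_{s+1} \to V_s$ is zero for all $s \in \R$.
\end{dfn}

Submodules and direct sums of truncated modules are truncated. A truncated module
$V$ and a point $u = (x,y) \in \M$ give the chain complex
\[
  C_u(V) \colon \quad
  \dots \to V_{y+1} \to V_{x+1} \to V_y \to V_x \to V_{y-1} \to \cdots
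\]
with $V_y$ in degree $0$. The structure maps of $V$ make it contravariant in $u$.
Its homology in degree $0$ is the space $H(V)(u)$ of \eqref{eq:H}. Since
$C_{Tu}(V)$ is the same complex shifted by one place, the homology in degree $n$
is $H(V)(T^n u)$. The functor $H$ commutes with arbitrary direct sums.

\begin{lem}
  \label{lem:Hcoh}
  For every truncated module $V$, the functor $H(V)$ lies in $\cC$ and is
  cohomological.
\end{lem}

\begin{proof}
  The quotient \eqref{eq:H} is zero if $y = x$ or $y = x+1$. We check that
  \eqref{eq:four} is exact.

  Let $\xi \in V_z$ represent a class at $(y,z)$ that vanishes at $(x,z)$. Then
  $\xi = \eta|_z$ for some $\eta \in V_{x+1}$. As $\eta|_y = \xi|_y = 0$, the
  element $\eta$ represents a preimage at $(y,x+1)$.

  Let $\xi \in V_z$ represent a class at $(x,z)$ that vanishes at $(x,y)$. Then
  $\xi|_y = \eta|_y$ for some $\eta \in V_{x+1}$, and $\xi-\eta|_z$ represents a
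  preimage at $(y,z)$.
\end{proof}

For $v = (a,b) \in \M$, let $I_v$ be the interval module with support $(a,b]$. It
is truncated because $b \le a+1$.

\begin{lem}
  \label{lem:lift}
  We have $H(I_v) = B_v$. If $V$ is a direct sum of modules $I_v$ and $W$ is
  truncated, then $H \colon \Hom(V,W) \to \Nat(H(V),H(W))$ is surjective.
\end{lem}

\begin{proof}
  The space $H(I_v)(x,y)$ is $\F$ if $(a,b]$ contains $y$ but neither $x$ nor
  $x+1$, and it is zero otherwise. This condition reads
  $x \le a < y \le b < x+1$, which describes the support of $B_v$. The maps within
  the support are identities.

  For the second claim we may treat each summand separately, so let $V = I_v$.
  There is nothing to prove if $v \in \partial\M$. Otherwise, evaluation at
  $1 \in (I_v)_b$ and Lemma~\ref{lem:yoneda} identify the map in question with
  the quotient map $\ker(W_b \to W_a) \to H(W)(v)$.
\end{proof}

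\begin{prp}
  \label{prp:helix}
  Every morphism $\varphi \colon P \to Q$ between direct sums of blocks extends to
  an exact sequence \eqref{eq:helix} in $\cC$ with $R$ cohomological.
\end{prp}

\begin{proof}
  By Lemma~\ref{lem:lift} we can write $\varphi = H(g)$ for a morphism
  $g \colon V \to W$ between direct sums of modules $I_v$. Each summand
  $I_{(a,b)}$ of $W$ is a quotient of $I_{(b-1,b)}$, and $H(I_{(b-1,b)}) = 0$.
  By adding these modules to $V$ we make $g$ surjective without changing $H(g)$.
  With $K = \ker g$ we obtain short exact sequences of complexes
  \[
    0 \to C_u(K) \to C_u(V) \to C_u(W) \to 0,
  \]
  natural in $u$. Their long exact homology sequences form \eqref{eq:helix} with
  $R = H(K)$, which is cohomological by Lemma~\ref{lem:Hcoh}.
\end{proof}

\section{Projective Covers and Block Decompositions}
\label{sec:covers}

For $F$ in $\cC$, let $\rad F(v) \subseteq F(v)$ be the sum of the images of all
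maps $F(w) \to F(v)$ with $w \succeq v$ and $w \ne v$. This defines a subfunctor
$\rad F$, and
\begin{equation}
  \label{eq:top}
  \Nat(F,S_v) = \bigl(F(v)/\rad F(v)\bigr)^* .
\end{equation}
We write $\beta^0(F)(v)$ for the dimension of this space, whether or not $F$ is
$\cJ$-presentable.

\begin{lem}[Nakayama]
  \label{lem:nakayama}
  Let $F$ be moderate and let $G \subseteq F$ be a subfunctor with
  $G + \rad F = F$. Then $G = F$.
\end{lem}

\begin{proof}
  Otherwise there are a point $u = (x,y)$ and a linear form $\lambda \ne 0$ on
  $F(u)$ that vanishes on $G(u)$. For $w \succeq u$ let $\lambda_w$ be its pullback
  to $F(w)$, and let $N = \{w \succeq u \mid \lambda_w \ne 0\}$. By
  Lemma~\ref{lem:vanish}, $N$ lies in the rectangle
  $[x,y] \times [y,x+1] \subset \M$. If $w \in N$, then all points between $u$ and
  $w$ lie in $N$.

  Suppose that points $w_k \in N$ increase to $w$. The images of
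  $F(w_k) \to F(u)$ stabilize at a subspace on which $\lambda$ is nonzero. By the
  exactness of $\varprojlim$, the space $F(w) = \varprojlim_k F(w_k)$ maps onto
  this subspace. Hence $w \in N$.

  So there is a largest $a$ with $(a,y) \in N$, and then a largest $b$ with
  $v = (a,b) \in N$. The point $v$ is maximal in $N$. Thus the nonzero form
  $\lambda_v$ vanishes on $\rad F(v)$ as well as on $G(v)$, a contradiction.
\end{proof}

For $m \colon \Int\M \to \N_0$ put $B^m = \bigoplus_v B_v^{m(v)}$. The radical of
$B^m$ at $u$ consists of the summands with $v \ne u$, so $\beta^0(B^m) = m$.

Now let $F$ be moderate, and choose a complement $E_v$ of $\rad F(v)$ in $F(v)$
for each $v \in \Int\M$. By Lemma~\ref{lem:yoneda} the inclusions
$E_v \subseteq F(v)$ define a morphism
\begin{equation}
  \label{eq:cover}
  \pi \colon B^{\beta^0(F)} \cong \bigoplus_v B_v \otimes E_v \longrightarrow F .
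\end{equation}
It is an isomorphism modulo radicals, so it is surjective by
Lemma~\ref{lem:nakayama}.

\begin{lem}
  \label{lem:injective}
  If $F$ lies in $\cJ$, then $\pi$ is an isomorphism.
\end{lem}

\begin{proof}
  Suppose $\pi$ is not injective at $u$. Then there is a relation
  $\sum_{i=1}^n \xi_i|_u = 0$ with $n \ge 1$, distinct points $v_i$ satisfying
  $u \preceq v_i \ll Tu$, and nonzero $\xi_i \in E_{v_i}$. Number the points so
  that $v_1 = (a,b)$ is minimal among them. Choose $\eps > 0$ so small that
  $(a',b') = v_1+\eps$ satisfies $(a',b') \preceq Tu$ and $v_i \not\ll (a',b')$
  for all $i > 1$. Put $w = T^{-1}(a',b') = (b'-1,a')$. Then $w \preceq u$, and
  Lemma~\ref{lem:vanish} gives $\xi_i|_w = 0$ for $i > 1$. Hence $\xi_1|_w = 0$.

  As $w \preceq v_1$, we have $b'-1 \le a < a' \le b < b'$. So \eqref{eq:four}
  applies to the triples $(b'-1,a,a')$ and $(a,a',b)$, and it gives exact
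  sequences
  \[
    F(a,b') \to F(a,a') \to F(w)
    \qquad\text{and}\qquad
    F(a',b) \to F(a,b) \to F(a,a').
  \]
  By the first, some $\eta \in F(a,b')$ has the same image in $F(a,a')$ as
  $\xi_1$. By the second, $\xi_1-\eta|_{v_1}$ comes from $F(a',b)$. Therefore
  $\xi_1 \in E_{v_1} \cap \rad F(v_1) = 0$, a contradiction.
\end{proof}

\begin{prp}
  \label{prp:structure}
  Up to isomorphism, the objects of $\cJ$ are the functors $B^m$ with $m \in \B$.
  They are projective and injective in $\cC$.
\end{prp}

\begin{proof}
  We have $\dim B^m(u) = \sum_{u \preceq v \ll Tu} m(v)$. So $m$ is admissible if
  and only if $B^m$ is pfd with support bounded above. By
  Lemma~\ref{lem:injective}, every object of $\cJ$ therefore has the stated form.

  Conversely, let $m \in \B$. Then $B^m$ is cohomological by
  Lemmas~\ref{lem:Hcoh} and~\ref{lem:lift}. Being pfd, it is the product of its
  blocks as well as their sum. Each block is sequentially continuous, because its
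  support is a product of intervals that are open on the left and closed on the
  right. Products inherit this property, so $B^m$ lies in $\cJ$. By
  Lemma~\ref{lem:yoneda} it is a sum of projectives and a product of injectives.
\end{proof}

\section{The Frobenius Category of $\cJ$-Presentable Functors}
\label{sec:frobenius}

By its definition, $\cJ$ is closed under finite sums, direct summands, and
precomposition with $T^{\pm1}$.

\begin{cor}
  \label{cor:helix}
  Every morphism $P \to Q$ of $\cJ$ extends to an exact sequence \eqref{eq:helix}
  with all terms in $\cJ$.
\end{cor}

\begin{proof}
  Propositions~\ref{prp:structure} and~\ref{prp:helix} give the sequence with $R$
  cohomological, and $R$ is moderate by Lemma~\ref{lem:five}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
  For a morphism $\varphi \colon P \to Q$ of $\cJ$, Corollary~\ref{cor:helix} gives
  \[
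    \ker\varphi \cong \coker(Q \circ T \to R)
    \qquad\text{and}\qquad
    \coker\varphi \cong \ker(R \circ T^{-1} \to P \circ T^{-1}).
  \]
  So the $\cJ$-presentable functors are also precisely the kernels of morphisms
  of $\cJ$. They are clearly closed under finite sums.

  Let $\alpha \colon F \to G$ be a morphism of $\pres$. Choose an exact sequence
  $P_1 \to P_0 \to G \to 0$ and an epimorphism $P \to F$, with $P$, $P_0$, $P_1$
  in $\cJ$. As $P$ is projective in $\cC$, the composite $P \to F \to G$ lifts to
  $P_0$, and then $\coker\alpha \cong \coker(P_1 \oplus P \to P_0)$. Dually, choose
  an exact sequence $0 \to F \to Q^0 \to Q^1$ and a monomorphism $G \to Q$, with
  $Q$, $Q^0$, $Q^1$ in $\cJ$. As $Q$ is injective in $\cC$, the composite
  $F \to G \to Q$ extends to $Q^0$, and then
  $\ker\alpha \cong \ker(Q^0 \to Q^1 \oplus Q)$. Thus $\pres$ is an abelian
  subcategory.

  The objects of $\cJ$ remain projective and injective in $\pres$, and every
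  object of $\pres$ is both a quotient and a subobject of objects of $\cJ$. In
  particular, a projective or injective object of $\pres$ is a direct summand of
  an object of $\cJ$, so it lies in $\cJ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:minimal}]
  The functor $F$ is moderate, and it is a quotient of some $Q$ in $\cJ$. Hence
  $\beta^0(F) \le \beta^0(Q)$ is admissible, and \eqref{eq:cover} is an
  epimorphism $\pi \colon P_0 \to F$ with $P_0$ in $\cJ$ and
  $\ker\pi \subseteq \rad P_0$. By Lemma~\ref{lem:nakayama} no proper subfunctor
  of $P_0$ maps onto $F$, so $\pi$ is a projective cover. Its kernel lies in
  $\pres$ by Theorem~\ref{thm:frobenius}, and iterating gives a minimal resolution
  $P_\bullet$. All differentials land in the radicals, so $\Nat(P_\bullet,S_v)$
  has zero differential by \eqref{eq:top}. Therefore
  $\beta^n(F) = \beta^0(P_n)$, which is the multiplicity function of $P_n$.
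\end{proof}

\section{The Grothendieck Group}
\label{sec:K0}

\begin{lem}
  \label{lem:resolution}
  Every $F$ in $\pres$ has a resolution $P_\bullet$ by objects of $\cJ$ such that
  $\bigoplus_{n \ge 0} P_n$ lies in $\cJ$.
\end{lem}

\begin{proof}
  Write $F = \coker(P \to Q)$ with $P$ and $Q$ in $\cJ$. By
  Corollary~\ref{cor:helix}, the left half of \eqref{eq:helix} is a resolution
  with $P_0 = Q$, $P_1 = P$, $P_2 = R$, and $P_{n+3} = P_n \circ T$. As $T$ raises
  $x+y$ by $1$, there is a constant $c$ with $x+y \le c-n/3$ on the support of
  $P_n$ for all $n$. So $\bigoplus_n P_n$ is a pfd sum of blocks with support
  bounded above, and it lies in $\cJ$ by Proposition~\ref{prp:structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
  Let $F$ and $P_\bullet$ be as in Lemma~\ref{lem:resolution}. Since
  $\Ext^n_{\cC}(F,S_v)$ is a subquotient of $\Nat(P_n,S_v)$, we have
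  \[
    \sum_{n \ge 0} \beta^n(F) \le \beta^0\Bigl(\bigoplus_{n \ge 0} P_n\Bigr) \in \B .
  \]
  So the sum defining $\chi(F)$ is finite at each point, and $\chi(F)$ is
  admissible. The long exact sequence of $\Ext_{\cC}(-,S_v)$ now shows that $\chi$
  is additive on short exact sequences. It therefore induces a homomorphism
  $[\chi] \colon K_0(\pres) \to G(\B)$.

  In the other direction, $m \mapsto [B^m]$ is additive on $\B$. Every admissible
  function is a difference of two elements of $\B$, so this map extends to a
  homomorphism $\sigma \colon G(\B) \to K_0(\pres)$. As $B^m$ is projective, we have
  $\chi(B^m) = \beta^0(B^m) = m$. Thus $[\chi] \circ \sigma = \mathrm{id}$.

  It remains to show that $[F]$ lies in the image of $\sigma$. Put
  $\Omega_n = \coker(P_{n+1} \to P_n)$, so that $\Omega_0 = F$ and the sequences
  $0 \to \Omega_{n+1} \to P_n \to \Omega_n \to 0$ are exact. Let
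  \[
    P_{\mathrm{ev}} = \bigoplus_{k \ge 0} P_{2k}, \quad
    P_{\mathrm{odd}} = \bigoplus_{k \ge 0} P_{2k+1}, \quad
    \Omega_{\mathrm{ev}} = \bigoplus_{k \ge 1} \Omega_{2k}, \quad
    \Omega_{\mathrm{odd}} = \bigoplus_{k \ge 0} \Omega_{2k+1}.
  \]
  Every direct summand of $\bigoplus_n P_n$ lies in $\cJ$. So the first two
  functors lie in $\cJ$, and the last two lie in $\pres$. Summing over even and
  over odd $n$ gives exact sequences
  \[
    0 \to \Omega_{\mathrm{odd}} \to P_{\mathrm{ev}} \to
    F \oplus \Omega_{\mathrm{ev}} \to 0
    \qquad\text{and}\qquad
    0 \to \Omega_{\mathrm{ev}} \to P_{\mathrm{odd}} \to \Omega_{\mathrm{odd}} \to 0.
  \]
  Hence $[F] = [P_{\mathrm{ev}}]-[P_{\mathrm{odd}}]$, which lies in the image of
  $\sigma$ by Proposition~\ref{prp:structure}.
\end{proof}

This completes the proof of the categorification theorem.

\section{Supplement: Tame Sheaves on the Real Line}
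\label{sec:sheaves}

We first recall the functor that appears in Theorem~\ref{thm:equiv}. Identify
$\R$ with $L = (0,\frac12)$ by $s \mapsto \frac{\arctan s}{2\pi}+\frac14$. The set
$D = \{(x,y) \in \M \mid -1 < x+y \le 0\}$ is a fundamental domain for $T$. For
$u = (x,y) \in D$ put
\[
  Z(u) = \{t \in L \mid u \preceq (-t,t) \ll Tu\} = L \cap [y,-x] \cap (-y,x+1).
\]
This set is empty if $u \in \partial\M$. Otherwise it is a nonempty interval with
endpoints $|y|$ and $\min(-x,x+1)$. It contains the first endpoint if and only if
$y > 0$, and the second if and only if $x > -\frac12$, so it determines $u$. The
open interval $(r,s) \subseteq L$ is $Z(s-1,-r)$.

By definition, $h_{\R}(G) = \Hom_{D^+(L)}(\iota(-),G)$, where
$\iota \colon \M \to D^+(L)$ is the functor constructed in
\cite[Section 2]{BF22}. (There $\iota$ takes values on the closure of $L$, and $G$
is pushed forward. Restricting to $L$ gives our formula by adjunction.) We take
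this construction as part of the statement of the theorem, and we use only its
defining properties:
\begin{enumerate}[(a)]
\item We have $\iota \circ T = \iota[1]$.
\item For $u \preceq v$ in $D$ we have $\iota(u) = \F_{Z(u)}$, and
  $\iota(u) \to \iota(v)$ is the identity on the stalks over $Z(u) \cap Z(v)$.
\item For an axis-aligned rectangle $u \preceq v_1,v_2 \preceq w$ in $D$, the maps of
  $\iota$, with a sign on $\iota(v_2) \to \iota(w)$, form a distinguished triangle
  $\iota(u) \to \iota(v_1) \oplus \iota(v_2) \to \iota(w) \to \iota(Tu)$.
\end{enumerate}

\begin{lem}
  \label{lem:tame}
  An object $G$ of $D^+(L)$ is tame if and only if $h_{\R}(G)$ lies in $\cJ$.
\end{lem}

\begin{proof}
  For open intervals $U$, the spaces $H^n(U;G) = \Hom(\F_U[-n],G)$ are values of
  $h_{\R}(G)$. This gives one implication. Now let $G$ be tame. Every interval $Z$
  has the form $U \setminus U'$, where $U$ is an open interval and $U'$ is a
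  disjoint union of at most two open subintervals. The exact sequence
  $0 \to \F_{U'} \to \F_U \to \F_Z \to 0$ shows that $h_{\R}(G)$ is pfd. Its support
  is bounded above because $G$ is bounded below, and it vanishes on $\partial\M$
  because $\iota$ does.

  In a chain \eqref{eq:chain}, the first term with coordinate sum greater than
  $-1$ and the next two terms lie in $D$. They are corners of a rectangle whose
  fourth corner lies in $D \cap \partial\M$. By (a) and (c), $h_{\R}(G)$ is exact
  along the chain, so it is cohomological.

  Let $(u_k)$ increase to $u$. After shifting $G$ and dropping finitely many terms,
  we may assume that all these points lie in $D$. On stalks we see that
  $\F_{Z(u)} = \varinjlim_k \F_{Z(u_k)}$. The telescope presentation of this colimit
  gives the exact sequence
  \[
    0 \to {\varprojlim_k}^{1}\, h_{\R}(G)(Tu_k) \to h_{\R}(G)(u) \to
    \varprojlim_k h_{\R}(G)(u_k) \to 0 .
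  \]
  Its first term vanishes, since $h_{\R}(G)$ is pfd.
\end{proof}

\begin{lem}
  \label{lem:decompose}
  Let $G$ be tame and let $\theta \colon \bigoplus_i B_{v_i} \to h_{\R}(G)$ be an
  isomorphism, with $v_i \in \Int\M$. Its components
  $\psi_i \in h_{\R}(G)(v_i) = \Hom(\iota(v_i),G)$ define an isomorphism
  $\psi \colon \bigoplus_i \iota(v_i) \to G$.
\end{lem}

\begin{proof}
  The sum lies in $D^+(L)$ because the $v_i$ are bounded above. Fix $t \in L$ and
  $n \in \Z$, and put $p = T^{-n-1}(-t,t)$. For small $\eps$ we have
  $\iota(p+\eps) = \F_{(t-\eps,t+\eps)}[-n]$. So for every complex $A$, the space
  $h_{\R}(A)(p+)$ is the stalk $\mathcal{H}^n(A)_t$, naturally in $A$.

  For $v \in \Int\M$, the identity of $\iota(v)$ defines a morphism
  $B_v \to h_{\R}(\iota(v))$. We claim that the induced map
  $B_v(p+) \to \mathcal{H}^n(\iota(v))_t$ is an isomorphism. The domain is nonzero
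  exactly when $T^{-1}v \preceq p \ll v$. Applying $T^{n+1}$, we see that this means
  $T^n v \in D$ and $t \in Z(T^n v)$, which is exactly when the codomain is nonzero.
  In that case both spaces are $\F$, and the map is the identity by (a) and (b).

  Under these identifications, $\mathcal{H}^n(\psi)_t$ is the map induced by
  $\theta$ at $p+$. So $\psi$ is an isomorphism on all cohomology stalks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
  Let $G$ and $G'$ be tame. By Lemma~\ref{lem:tame} and
  Proposition~\ref{prp:structure} there is an isomorphism $\theta$ as in
  Lemma~\ref{lem:decompose}. The composite
  \[
    \Hom(G,G') \cong \prod_i \Hom(\iota(v_i),G') = \prod_i h_{\R}(G')(v_i)
    \cong \Nat(h_{\R}(G),h_{\R}(G'))
  \]
  sends $g$ to $h_{\R}(g)$, since both correspond to the family
  $(g \circ \psi_i)_i$. So $h_{\R}$ is fully faithful on tame complexes.

  Let $v \in \Int\M$. The complex $\iota(v)$ is tame, by the exact sequence
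  $0 \to \F_Z \to \F_{\overline Z} \to \F_{\overline Z \setminus Z} \to 0$ for an
  interval $Z$. Hence $h_{\R}(\iota(v)) \cong \bigoplus_i B_{v_i}$ and
  $\iota(v) \cong \bigoplus_i \iota(v_i)$ for some $v_i \in \Int\M$. The endomorphism
  ring of $\iota(v)$ is $\F$, so there is exactly one summand. Its degree and its
  interval show that its index is $v$. Thus $h_{\R}(\iota(v)) \cong B_v$.

  Finally let $m \in \B$. The complexes $\iota(v)$ with $m(v) \ne 0$ are uniformly
  bounded below. So the product $G = \prod_v \iota(v)^{m(v)}$ exists in $D^+(L)$, as
  the termwise product of injective resolutions. We obtain
  $h_{\R}(G) \cong \prod_v B_v^{m(v)} = B^m$, and $G$ is tame by
  Lemma~\ref{lem:tame}. By Proposition~\ref{prp:structure}, the functor is
  essentially surjective.
\end{proof}

\end{document}
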